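\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cC}{{\cal C}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\result}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\begin{document}

\begin{center}
{\Large\bf Noether Supercurrents, the Seiberg-Witten Mass Formula}\\[2mm]
{\Large\bf and BPS Dyons to All Orders in Derivatives}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a closed formula for the Noether supercurrent of any local supersymmetric Lagrangian, and use it to study N=2 gauge theories with arbitrary higher-derivative terms. The gauge group and the hypermultiplets are arbitrary, and the transformations may be deformed and may close only on shell. The central charge is always $Z=n_e a+n_m a_D+mS$. The bound $M\geq|Z|$ holds to all orders in the corrections, and is saturated by the supersymmetric solutions and by no others. With SU(2)$_R$ symmetry, every Bogomolny monopole with maximal symmetry breaking extends to such a solution to all orders. If the transformations are undeformed and time reversal is a symmetry, every Bogomolny monopole is an exact solution as it stands.
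\end{abstract}

\section{Introduction}

The mass formula of Seiberg-Witten (SW) theory \cite{sw} is a consequence of the algebra of the supersymmetry (Susy) charges. Its derivation from Noether currents is well understood for Lagrangians with two derivatives. An effective Lagrangian, however, contains an infinite series of higher-derivative terms, which in general deform the Susy transformations themselves. In their two-derivative treatment, Iorio, O'Raifeartaigh and Wolf \cite{iow} raised two questions: is there a general Susy-Noether theorem, and what do higher-derivative terms do to the currents and charges? We answer both for local Lagrangians, and then construct the solitons to which the answer applies.

In our normalization the formula reads
\be\label{mass}
M=|Z|,\qquad Z=n_e\cdot a+n_m\cdot a_D+m^fS_f .
\ee
Here $n_e$ and $n_m$ are the electric and magnetic charges, $a$ and $a_D$ are the vacuum values of the scalar field and its dual, and $S_f$ is the flavour charge that goes with the hypermultiplet mass $m^f$. Under the assumptions of Section 3.2, which put no limit on the number of derivatives, we prove the following.
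\begin{enumerate}
\item The supercurrent is given by one explicit formula, with no improvement term left to be guessed. This holds for any local supersymmetric theory.
\item The bracket of the supercharges contains exactly the $Z$ of (\ref{mass}), for any compact gauge group and any hypermultiplets, whether or not Susy closes off shell.
\item Every supersymmetric solution has $M^2=|Z|^2$. To all orders in the corrections $M\geq|Z|$, and equality implies Susy.
\item If the transformations are undeformed, and SU(2)$_R$ and time reversal are symmetries, every Bogomolny monopole solves the full field equations at finite values of the couplings.
\item With SU(2)$_R$ symmetry alone, and with arbitrarily deformed transformations, every Bogomolny monopole with maximal symmetry breaking extends to a BPS dyon to all orders.
\end{enumerate}

The central charge of the renormalizable theory is due to Witten and Olive \cite{wo}. For a general prepotential it was computed canonically in \cite{iw,iow,ps}. The closest results beyond two derivatives are these. Chalmers, Ro\v cek and von Unge \cite{cru} showed that the leading non-holomorphic term $\int d^8\theta\,{\cal H}(W,\bar W)$ does not contribute to the BPS mass. Magro, Sachs and Wolf \cite{msw} developed a Noether procedure for local actions with an off-shell formulation in ordinary superspace, and computed the central charge of the vector multiplet including that term. In supergravity, a large class of full superspace invariants is known not to affect the charges and entropy of BPS black holes \cite{dkz}.

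These works start from an off-shell superspace action. That leaves out general charged hypermultiplets, and corrections which deform the transformation rules. Even for vector multiplets, the lists of invariants in \cite{aabe,dkz} are not claimed to be complete. Of course one expects (\ref{mass}) to survive, since short multiplets cannot become long. But this argument takes the form of $Z$ for granted, and it does not construct the solitons of the corrected theory.

There are three difficulties. Higher derivatives spoil the canonical formalism. The fields have Coulomb tails, so improvement terms change the charges by finite amounts \cite{rnw}. And the energy is no longer a sum of squares. We deal with them by using the covariant symplectic current \cite{lw}, and never write the Lagrangian explicitly. Section 2 gives the general construction and Section 3 the models. Section 4 derives the mass formula, first in the Abelian and then in the non-Abelian sector, and Section 5 constructs the solitons.

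Our statements concern classical solutions of a local effective Lagrangian. ``To all orders'' refers to formal power series, whose convergence we do not claim. We do not describe the strongly coupled cores in which the SW prepotential is singular.

\section{Noether Currents with Higher Derivatives}

Let $\Phi$ stand for all the fields: a gauge field $A_\mu$, and matter fields in linear representations of a compact gauge group. We call an expression {\it local} if it is gauge covariant and polynomial in $F_{\mu\nu}$, the matter fields and their covariant derivatives, with coefficients that are smooth functions of the undifferentiated scalars. A variation $X$ is specified by $X\Phi$ and acts by the chain rule. The Susy parameters $\eps$ anticommute, so all variations are even.

Let $\cL$ be a local gauge invariant Lagrangian. Integration by parts, term by term, gives
\be\label{var}
X\cL=X\Phi\cdot\cE+\partial_\mu\theta^\mu(X),
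\ee
where $\cE=0$ are the field equations. The symplectic current
\be
\omega^\mu(X,X')=X\theta^\mu(X')-X'\theta^\mu(X)-\theta^\mu([X,X'])
\ee
is bilinear in $X\Phi$, $X'\Phi$ and their derivatives. By (\ref{var}),
\be\label{domega}
\partial_\mu\omega^\mu(X,X')=X\Phi\cdot X'\cE-X'\Phi\cdot X\cE .
\ee
Its integral $\Omega=\int d^3x\,\omega^0$ takes the place of the canonical structure \cite{lw}. Integrals over space are always limits of integrals over large balls.

Now let $\delta$ be a local Susy transformation, so that $\delta\cL$ is a divergence. The expression $X\delta\Phi$ is a linear differential operator $\delta'$ applied to $X\Phi$. Integration by parts defines its adjoint and a boundary term,
\be\label{rho}
(X\delta\Phi)\cdot\cE=X\Phi\cdot\delta'^\dagger\cE+\partial_\mu\rho^\mu(X).
\ee
The current $\rho^\mu$ is linear in $\cE$, and so vanishes on shell. Take $X\Phi$ to be an arbitrary function of $x$, on which $\delta$ does not act. Then $X\delta\cL=\delta X\cL+[X,\delta]\cL$ is a divergence, and by (\ref{var}) it differs by a divergence from $X\Phi\cdot(\delta\cE+\delta'^\dagger\cE)$. Therefore
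\be\label{ward}
\delta\cE=-\delta'^\dagger\cE .
\ee
Combining (\ref{domega}), (\ref{rho}) and (\ref{ward}), we have for every $X$
\be\label{key}
X(\delta\Phi\cdot\cE)=-\partial_\mu\big[\omega^\mu(X,\delta)-\rho^\mu(X)\big].
\ee

A Noether current is a solution of $\partial_\mu J^\mu=-\delta\Phi\cdot\cE$. What distinguishes Susy from other space-time symmetries is that $\delta\Phi\cdot\cE$ is {\it odd} in the fermion fields. Let $N$ be the variation with $N\psi=\psi$ for each fermion and $N\Phi=0$ for each boson. It multiplies a term with $k$ fermion fields by $k$, and so can be inverted on odd expressions. Setting $X=N$ in (\ref{key}) we find the Noether current
\be\label{J}
J^\mu=\sum_{k\ {\rm odd}}\frac1k\,\big[\omega^\mu(N,\delta)-\rho^\mu(N)\big]_k ,
\ee
where $[\ \ ]_k$ is the part with $k$ fermion fields. The use of a scaling to construct conservation laws is familiar \cite{anco}. Scaling only the fermions makes it gauge covariant and independent of the geometry of the scalar fields.

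We must check that this is the current which generates $\delta$. By (\ref{key}), the current $XJ^\mu-\omega^\mu(X,\delta)+\rho^\mu(X)$ is conserved identically. It has no term free of fermion fields. Indeed, such a term would have to contain the variation of a fermion, and these terms cancel by the $k=1$ part of (\ref{J}). Lemma 1 of Appendix B then gives
\be
XJ^\mu=\omega^\mu(X,\delta)-\rho^\mu(X)+\partial_\nu\kappa^{\mu\nu}(X),
\ee
where every term of the antisymmetric tensor $\kappa$ contains $X\Phi$ and at least one fermion field. We conclude:

\result{Result 1}{For any local supersymmetric Lagrangian, (\ref{J}) is a gauge invariant Noether current. Consider a solution whose scalars tend to a vacuum, whose field strength and matter fields are bounded, and whose fermions are $O(r^{-2})$. Let $X\Phi=O(r^{-1})$, and let the same bounds hold for covariant derivatives. Then $\kappa$ has no flux at infinity, and $Q=\int d^3x\,J^0$ obeys $XQ=\Omega(X,\delta)$.}

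In particular, the bracket of two supercharges is $\delta_1Q_2=\Omega(\delta_1,\delta_2)$. To compute it, use (\ref{rho}) and (\ref{ward}) in both terms of (\ref{domega}). This gives
\be\label{K}
[\delta_1,\delta_2]\Phi\cdot\cE=-\partial_\mu K^\mu,\qquad
K^\mu=\omega^\mu(\delta_1,\delta_2)+\rho_1^\mu(\delta_2)-\rho_2^\mu(\delta_1).
\ee
Thus the density of the bracket is a Noether current of the commutator. As in \cite{agit}, the topological charges come from the identically conserved difference between this current and the usual one.

\section{The Models}

\subsection{The Wess-Zumino Model}

As a test we take the massive model in the conventions of \cite{iow},
\be
\cL=-\tfrac i2\psi\sigma^\mu\partial_\mu\bar\psi-\tfrac i2\bar\psi\bar\sigma^\mu\partial_\mu\psi
-|\partial A|^2+|F|^2+\big(mAF-\tfrac m2\psi^2+{\rm h.c.}\big).
\ee
The only derivatives of fermions in the transformation rules occur in $\delta F=i\sqrt2\,\bar\eps\bar\sigma^\mu\partial_\mu\psi$ and its conjugate. Hence
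\begin{align}
\omega^\mu(N,\delta)&=i\,\delta\psi\,\sigma^\mu\bar\psi+i\,\delta\bar\psi\,\bar\sigma^\mu\psi,\\
\rho^\mu(N)&=i\sqrt2\,\eps\sigma^\mu\bar\psi\,(F+mA^\dagger)+i\sqrt2\,\bar\eps\bar\sigma^\mu\psi\,(F^\dagger+mA).
\end{align}
The first line is twice the fermionic part of $\theta^\mu(\delta)$. Since $\delta\psi$ contains $\sqrt2\eps F$, subtracting the second line replaces $F$ by its on-shell value $-mA^\dagger$. These are the two rules observed in \cite{iow}. Formula (\ref{J}) also shows why the first rule was found to fail for the SW Lagrangian: there the terms with $k=1$ and $k=3$ receive different factors.

\subsection{N=2 Effective Theories}

The fields are a vector multiplet $(A_M,\lambda,Y)$ of a compact connected group $G$, and hypermultiplets in any representation. We use six-dimensional notation, with $\phi=A_4+iA_5$ (Appendix A). The auxiliary triplet $Y$ may be kept or eliminated. The {\it standard rules} are
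\be\label{std}
\delta A_M=\bar\eps\Gamma_M\lambda,\qquad
\delta\lambda=c_1F_{MN}\Gamma^{MN}\eps+c_2Y\eps,\qquad
\delta Y^{ij}=c_3\,\bar\eps^{(i}\Gamma^MD_M\lambda^{j)},
\ee
with non-zero constants whose values will not matter. They give $[\delta_1,\delta_2]A_M=v^NF_{NM}$, with $v^M\propto\bar\eps_1\Gamma^M\eps_2$. In four dimensions this is a covariant translation $\nabla_v$ plus a gauge transformation with parameter $\re(\bar\zeta\phi)$, where $\zeta=-(v^4+iv^5)$.

Let $T\subset G$ be a maximal torus. Let $G_F$ be a compact Abelian group, possibly finite or trivial, of linear symmetries of the hypermultiplets that commute with $G$ and with Susy. Its generators are $R_f$. We call the fields invariant under $T\times G_F$ {\it light}, and the others {\it heavy}. If $G_F$ contains the sign change of all hypermultiplets, the light fields are just the Cartan vector multiplets. A smaller $G_F$ allows mixed branches and N=4 theories. We write $\varphi$ for the light scalars, and $a$ for the light part of $\phi$. The {\it weight} of a monomial in the light bosons is its number of factors $\partial_\mu$, $F$ and $Y$.

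We make three assumptions, in which all objects respect $G_F$.
\begin{itemize}
\item[(i)] {\it Locality.} $\cL$ and $\delta$ are real, local and Poincar\'e covariant, and $\delta\cL$ is a divergence. The scalars range over an open invariant domain $U$, star-shaped about a point $\varphi_*$ fixed by $G\times G_F$.
\item[(ii)] {\it Closure on shell.} For some local $\Lambda$ and some local skew-adjoint differential operator ${\cal M}$,
\be\label{closure}
[\delta_1,\delta_2]\Phi=\nabla_v\Phi+\delta_\Lambda\Phi+\re(\bar\zeta m^f)R_f\Phi+{\cal M}\cE .
\ee
\item[(iii)] {\it Vacua.} When the fermions and heavy fields vanish, $\cL$ begins at weight two and the variations of the fermions begin at weight one. At that weight $\delta\lambda$ is standard, and the weight zero part of $\Lambda$ is $\Lambda_{(0)}=\re(\bar\zeta a)$.
\end{itemize}
Assumption (iii) says that the light scalars parametrize supersymmetric vacua, and it fixes the coordinate $a$. By a partial integration we remove second derivatives of scalars from the terms of weight two. At $Y=0$ these terms are then
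\be\label{L2}
\cL_{(2)}=-\frac1{16\pi}\big(\im\tau_{IJ}\,F^I_{\mu\nu}F^{J\mu\nu}+\re\tau_{IJ}\,F^I_{\mu\nu}\tilde F^{J\mu\nu}\big)
-\tfrac12g_{xy}\,\partial_\mu\varphi^x\partial^\mu\varphi^y .
\ee
This defines $\tau(\varphi)$, which we do not assume to be holomorphic. We put
\be\label{Pi}
\Pi^{\mu\nu}=\frac{\partial\cL_{(2)}}{\partial(\partial_\mu A_\nu)}
=-\frac1{4\pi}\big(\tau\tilde F^{+\mu\nu}+\bar\tau\tilde F^{-\mu\nu}\big).
\ee

The boundary conditions are those of a dyon. Outside a ball the gauge group reduces to $T$, and locally uniformly in time the light bosons obey
\be\label{bc}
\partial^k(\varphi-\varphi_\infty)=O(r^{-1-k}),\qquad \partial^kF=O(r^{-2-k}),\qquad \partial^kY=O(r^{-3-k}).
\ee
The fermions and the heavy fields, including the non-Cartan part of $A_\mu$, are $O(r^{-2})$ together with all their $T$-covariant derivatives. The charges are
\be
n_e=\oint dS_i\,\Pi^{0i},\qquad n_m=\frac1{4\pi}\oint dS_i\,\tilde F^{0i},\qquad S_f=\int d^3x\,\theta^0(R_f),
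\ee
and the four-momentum is defined by
\be
-v^\mu P_\mu=\int d^3x\,T^0,\qquad T^\mu=\theta^\mu(\nabla_v)-v^\mu\cL .
\ee
The energy is $H=-P_0$. Invariant expressions are at least quadratic in the heavy fields and fermions, if they contain them at all. So the volume integrands are $O(r^{-4})$. The limit defining $n_e$ exists because the Gauss law gives $\partial_i\Pi^{0i}=O(r^{-4})$.

Finally, we call the theory {\it perturbative} if $\cL$, $\delta$, $\Lambda$ and ${\cal M}$ are formal power series in a parameter $\ell$, whose $\ell^0$ terms are those of the renormalizable theory. Then $U$ is the whole space, and (i)--(iii) are required order by order.

\section{The Mass Formula to All Orders}

Each term of (\ref{closure}) has a known Noether current:
\begin{gather}
\nabla_v\Phi\cdot\cE=-\partial_\mu T^\mu,\qquad
\re(\bar\zeta m^f)R_f\Phi\cdot\cE=-\partial_\mu j^\mu,\nonumber\\
\delta_\Lambda\Phi\cdot\cE=\partial_\mu(\Lambda\cdot\cE^\mu),\qquad
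({\cal M}\cE)\cdot\cE=\partial_\mu\chi^\mu .
\end{gather}
Here $j^\mu=\re(\bar\zeta m^f)\theta^\mu(R_f)$, $\cE^\mu$ is the field equation of $A_\mu$, and $\chi^\mu$ is quadratic in $\cE$. Comparison with (\ref{K}) shows that the gauge invariant current
\be\label{C}
C^\mu=K^\mu-T^\mu-j^\mu+\Lambda\cdot\cE^\mu+\chi^\mu
\ee
is conserved identically.

\subsection{The Abelian Sector}

Call a configuration {\it Abelian} if the fermions, the heavy fields and $Y$ vanish. On it the field equations of the fermions and of the heavy fields hold by symmetry. The other field equations have weight at least two. For the equation of $Y$ this is because no Lorentz scalar of weight one is left. The terms $\rho$ and $\chi$ in (\ref{C}) therefore have weight at least three, and $j^\mu=0$.

Only the fermions have non-zero Susy variations, and these have weight at least one. So $\omega(\delta_1,\delta_2)$ begins at weight two, where Lorentz covariance forces the form
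\be\label{om2}
\omega^\mu_{(2)}=k_{rs}(\varphi)\big(\delta_1\psi^r\sigma^\mu\delta_2\bar\psi^s-\delta_2\psi^r\sigma^\mu\delta_1\bar\psi^s\big).
\ee
Here $\psi^r$ runs over the left-handed fermions. Thus
\be\label{C2}
C^\mu=\omega^\mu_{(2)}-T^\mu_{(2)}+\Lambda_{(0)}\cdot\partial_\nu\Pi^{\mu\nu}+(\text{weight}\geq3),
\ee
and the first two terms are quadratic in $F$ and $\partial\varphi$.

By Lemma 2 of Appendix B, the full current $C^\mu$ is the divergence of a local invariant antisymmetric tensor, up to a remainder. The remainder consists of the terms that are constant, or linear in $F$ or $\partial F$, when the matter fields sit at $\varphi_*$. These terms involve only the U(1) factors of $G$, so they can be read off from (\ref{C2}). They equal $\partial_\nu(\Lambda_{(0)}\cdot\Pi^{\mu\nu})$ with coefficients frozen at $\varphi_*$, which is again such a divergence. Hence, for all configurations,
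\be\label{CZ}
C^\mu=\partial_\nu\cZ^{\mu\nu},
\ee
with $\cZ$ local and gauge invariant. By averaging we make it $G_F$ invariant too.

We now determine $\cZ$ on Abelian configurations. Its part of weight zero has zero divergence by (\ref{C2}). It is therefore constant, and we drop it. Write the part of weight one as $\Lambda_{(0)}\cdot\Pi^{\mu\nu}+{\cal W}^{\mu\nu}$. Then
\be\label{W}
\partial_\nu{\cal W}^{\mu\nu}=\omega^\mu_{(2)}-T^\mu_{(2)}-\partial_\nu\Lambda_{(0)}\cdot\Pi^{\mu\nu}.
\ee
The right-hand side contains no second derivatives. So the coefficient of $\partial_\rho\varphi$ in ${\cal W}^{\mu\nu}$ is antisymmetric in $\nu,\rho$ as well as in $\mu,\nu$, and hence totally antisymmetric. The same holds for the coefficient of $\partial_\rho A_\sigma$. This leaves
\be\label{Wform}
{\cal W}^{\mu\nu}=\frac1{4\pi}\Lambda_D(\varphi)\cdot\tilde F^{\mu\nu}+\varepsilon^{\mu\nu\rho\sigma}u_{\rho x}(\varphi)\,\partial_\sigma\varphi^x .
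\ee

To find $\Lambda_D$ we compare the terms of type $F\,\partial\varphi$ in (\ref{W}). There are none in $T_{(2)}$. The identity is bilinear in $\eps_1$ and $\eps_2$, so we may take them chiral. At weight one, Lorentz covariance allows a left-handed parameter to turn $\psi$ only into $F^+$, and $\bar\psi$ only into $\partial\varphi$.
\begin{itemize}
\item If both parameters are left-handed, then $\Lambda_{(0)}=\frac12\zeta\bar a$, and (\ref{om2}) contains no $F^-$. By (\ref{Pi}), the terms $F^-\partial\varphi$ give $d\Lambda_D=\frac12\zeta\,\bar\tau\,d\bar a$.
\item If both are right-handed we get the conjugate equation.
\item If the chiralities are opposite, then $\Lambda_{(0)}=0$, and (\ref{om2}) contains only $F^+F^-$ and $\partial\varphi\,\partial\varphi$. Thus $d\Lambda_D=0$.
\end{itemize}
In all cases $d\Lambda_D=\re(\bar\zeta\,\tau\,da)$. The one-forms $\tau_{IJ}\,da^J$ are therefore exact. Since $\tau$ is symmetric, it is the second derivative of a holomorphic prepotential ${\cal F}(a)$, and it does not depend on the light hypermultiplets. So these familiar properties follow from the Noether identity.

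It remains to fix the constant in $\Lambda_D$. Because $\cZ$ is $G$ invariant, $\Lambda_D(\varphi_*)$ is invariant under the Weyl group, and so lies along the U(1) factors of $G$. The term $\Lambda_D(\varphi_*)\cdot\tilde F$ is then gauge invariant and has no divergence, and we subtract it from $\cZ$. The outcome is
\be\label{aD}
\Lambda_D=\re(\bar\zeta a_D),\qquad a_D=\int_{\varphi_*}^{\varphi}\tau\,da=\frac{\partial{\cal F}}{\partial a}.
\ee
For semisimple $G$ no subtraction is needed, and there is no freedom to shift ${\cal F}$ by a linear function.

\subsection{The Non-Abelian Sector}

On a solution of the full theory, (\ref{C}) and (\ref{CZ}) become
\be\label{local}
\omega^\mu(\delta_1,\delta_2)=T^\mu+j^\mu+\partial_\nu\cZ^{\mu\nu}.
\ee
All the complications of the core are contained in the last term, and we only need its flux at infinity.

By $T\times G_F$ invariance and fermion parity, $\cZ$ has no term linear in the heavy fields or in the fermions. The terms containing these fields are thus $O(r^{-4})$. By (\ref{bc}), the light terms that contain $Y$, or have weight at least two, are $O(r^{-3})$. In the terms of weight one we may replace the coefficients by their vacuum values, with an error $O(r^{-3})$. The last term of (\ref{Wform}) is then a curl and has no flux. We are left with
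\be
\oint dS_i\,\cZ^{0i}=\re\big[\bar\zeta\,(n_e\cdot a+n_m\cdot a_D)\big].
\ee
The boundary conditions also give $\delta\Phi=O(r^{-2})$, so Result 1 applies. Integrating (\ref{local}), we obtain:

\result{Result 2}{Under assumptions (i)--(iii), on every solution that obeys the boundary conditions, the supercharges (\ref{J}) satisfy
\be\label{alg}
\delta_1Q_2=\Omega(\delta_1,\delta_2)=-v^MP_M,\qquad P_4+iP_5=Z=n_e\cdot a+n_m\cdot a_D+m^fS_f ,
\ee
with $a_D$ given by (\ref{aD}). No other charge appears, and $Z$ does not depend explicitly on any coupling other than $\tau$ and the masses.}

The SW prepotential is singular where the gauge symmetry is restored, so we add a remark on Lagrangians that are defined only near the orbit of a vacuum with unbroken group $T$. In unitary gauge, the local invariants are those of a $T$ gauge theory in which the $W$ bosons count as matter. Lemma 2 then applies with $G=T$ and $U$ a ball. The identity (\ref{local}) and the flux at infinity are unchanged, but $a_D$ is now defined only up to a constant. If a singular core is cut out, its boundary contributes a further flux, of the kind studied in \cite{ps}.

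\subsection{The Bound}

Take a bosonic solution. Write $\eps=\vartheta\xi$, with $\vartheta$ a Grassmann number and $\xi$ a real commuting spinor, and let $\vartheta s(\xi)$ be the variation of the fermions. With the Grassmann factors removed, $\Omega(\delta_1,\delta_2)$ is a symmetric form in $\xi_1,\xi_2$. It is the integral of an expression bilinear in $s(\xi_1)$ and $s(\xi_2)$. By (\ref{alg}) and Appendix A, its matrix is
\be\label{gram}
H-\sum_{A=1}^5P_A\alpha_A,\qquad\text{with eigenvalues}\quad H\pm\sqrt{\vec P^{\,2}+|Z|^2}.
\ee
If $s(\xi)=0$ for some $\xi\neq0$, then $\xi$ is in the kernel, so $P^M\Gamma_M\xi=0$. It follows that $P^M$ is parallel to the null vector $v^M(\xi)$, and $M^2\equiv H^2-\vec P^{\,2}=|Z|^2$.

With higher derivatives the bilinear expression need not be positive. In a perturbative theory, however, it is positive where it matters. Call a real power series in $\ell$ positive if its first non-zero coefficient is positive. The $\ell^0$ part of the expression comes from the usual fermion kinetic terms. It has no derivatives and is definite, with the sign that gives positive energy in the renormalizable theory \cite{wo}. Suppose that $s(\xi)=\ell^ks_k+\cdots$, with $s_k\neq0$ at some time. Then
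\be
\Omega(\xi,\xi)=\ell^{2k}\,\|s_k\|^2+O(\ell^{2k+1})>0 .
\ee
Here $\xi$ may itself be a power series. The square root in (\ref{gram}) is a power series, because its argument is a sum of squares. So are the eigenvectors, which we can therefore use for $\xi$. We conclude:

\result{Result 3}{Every supersymmetric bosonic solution that obeys the boundary conditions has $M^2=|Z|^2$, with no expansion in the couplings. In a perturbative theory, every such bosonic solution, supersymmetric or not, obeys $H\geq(\vec P^{\,2}+|Z|^2)^{1/2}$ as a power series. Equality holds if and only if the solution preserves a supersymmetry to all orders, and it then preserves at least four.}

\section{Monopoles and Dyons}

We now show that the bound is attained. In this section we also assume SU(2)$_R$ symmetry. The centre of SU(2)$_R$, times fermion parity, changes the sign of the hypermultiplets and of nothing else, so we may consistently set them to zero. For bosonic configurations, $Y=0$ then solves the equation of $Y$, which is a triplet. Only the equations $\cE^M$ of $A_M$ remain.

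Fix a phase $\zeta$ and a spinor $\xi$ with $v^M(\xi)=(1,0,0,0,-\re\zeta,-\im\zeta)$, and write
\be
\phi=\zeta\,(b+ih),\qquad\text{so that}\quad \re(\bar\zeta\phi)=b .
\ee
For static fields with $A_0=b$, the standard rule gives
\be\label{sJ}
s(\xi)={\cal J}(B-Dh),
\ee
where ${\cal J}$ is a constant isomorphism from three-vectors onto the spinors $s$ with $\bar\xi\Gamma_Ms=0$ (Appendix A).

\subsection{Exact Solutions}

Suppose that the vector multiplet obeys the standard rules when the hypermultiplets vanish. Take any static configuration with $A_0=b$ and $B_i=D_ih$. All fields are invariant under $\delta$, and hence $\delta\cE=0$. The $\lambda$ component of (\ref{ward}) now reads
\be\label{ksi}
\cE^M\Gamma_M\xi=0,\qquad\text{which implies}\quad \cE^M=v^M\cE^0 .
\ee
This is a rigid version of the Killing spinor identities \cite{ksi}. Whatever the Lagrangian, the only equation left to solve is the Gauss law $\cE^0=0$.

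Suppose next that the part of $\cL$ which contains only $A_M$ is invariant under time reversal, $t\to-t$, $A_0\to-A_0$, $\phi\to\bar\phi$. Choose $\zeta=-i$ and $b=0$. The configuration is invariant under time reversal and $\cE^0$ is odd, so the Gauss law holds as well. The relation $P^M=Hv^M$ gives $Z=iH$. Thus:

\result{Result 4}{Assume SU(2)$_R$ symmetry, standard rules and time reversal invariance. Then every solution of $B_i=D_ih$ with values in $U$, taken with $\phi=h$ and $A_0=0$, solves the full field equations exactly. If it obeys the boundary conditions, its energy is $n_m\cdot\im a_D$.}

For example, the Prasad-Sommerfield monopole and all the SU(2) multi-monopoles keep their shapes under any such correction. A similar exactness is known for the Abelian Born-Infeld string \cite{thor}.

\subsection{Solutions to All Orders}

We now take any perturbative theory with SU(2)$_R$ symmetry. The rules may be deformed and time reversal may be broken, so the first-order equations are themselves corrected.

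We start from a smooth solution of $B_i=D_ih$ on ${\bf R}^3$ with maximal symmetry breaking, by which we mean the following. Outside a ball there is a reduction to $T$ in which $h$ is Cartan valued and tends to a regular element $x$, with $\partial^k(h-x)=O(r^{-1-k})$. The non-Cartan part of $A_i$ is {\it rapid}: it decreases faster than any power, with all its covariant derivatives. The finite-energy SU(2) monopoles of every charge behave in this way \cite{jt}.

Let $\cC_p$ be the space of smooth static adjoint fields whose non-Cartan part is rapid and whose Cartan part obeys $\partial^kf=O(r^{-p-k})$. On the background define
\be
\Delta f=D_iD_if+[h,[h,f]] .
\ee
Lemma 3 of Appendix C solves $\Delta f=g$, with $f\in\cC_{1/2}$ if $g\in\cC_{5/2}$, and with $f\in\cC_1$ if $g\in\cC_4$.

At order $\ell^0$ the Gauss law for $A_0=b$ is $\Delta b=0$, the secondary BPS equation of \cite{ly}. Choose any Cartan element $y$, and let $\beta$ be a cutoff function equal to one near infinity. Since $\Delta(\beta y)$ is rapid, the lemma gives a solution $b\in\beta y+\cC_1$. By (\ref{ksi}) all the equations of the renormalizable theory hold.

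We proceed by induction. Suppose that we have a static configuration, polynomial in $\ell$ of degree less than $n$, with
\be\label{ind}
\cE=O(\ell^n),\qquad s(\xi)=O(\ell^n),\qquad A_0-\Lambda=O(\ell^n).
\ee
Suppose also that all corrections lie in $\cC_1$, and that outside a ball the Laplacian of the Cartan part of each coefficient of $A_0$ lies in $\cC_4$. Up to rapid terms, local expressions can then be estimated on Abelian configurations by their weight. We add terms of order $\ell^n$ in three steps, and a subscript $n$ denotes the coefficient of $\ell^n$.

{\it The time component.} Shift $A_0$ so that $(A_0-\Lambda)_n=0$. The shift comes from the corrections to $\Lambda$, which have positive weight, so it lies in $\cC_2$.

{\it The first-order equation.} On static fields, $\nabla_v+\delta_\Lambda$ is the gauge transformation with parameter $\Lambda-A_0=O(\ell^{n+1})$. The renormalizable algebra closes off shell on $A_M$, so the term ${\cal M}\cE$ acting on $A_M$ is also $O(\ell^{n+1})$. Applied to $A_M$, the closure relation (\ref{closure}) therefore gives $\bar\xi\Gamma_Ms_n=0$. Hence $s_n={\cal J}w$ for some three-vector $w$.

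On Abelian configurations the standard rule is linear, and contributes to $s_n$ only through the gradient of the shift just made. The corrections to the rule have weight at least two. Thus $w\in\cC_3\subset\cC_{5/2}$. Solve $\Delta f_i=w_i$, and add $\ell^nu_i$ to $A_i$ and $\ell^nu$ to $h$, where
\be
u_i=\varepsilon_{ijk}D_jf_k-[h,f_i],\qquad u=D_if_i .
\ee
These lie in $\cC_{3/2}$. The change of $(B_i-D_ih)_n$ is
\be
\varepsilon_{ijk}D_ju_k-D_iu+[h,u_i]=-\Delta f_i+\varepsilon_{ijk}[B_j-D_jh,f_k]=-w_i ,
\ee
by the usual vanishing identity for monopoles \cite{wein}. By (\ref{sJ}), we now have $s_n=0$.

{\it The Gauss law.} We claim that $\cE^0_n\in\cC_4$. On Abelian configurations $\cE^0=\partial_i\Pi^{0i}$ plus terms of weight at least three, and the latter are in $\cC_4$. So are the terms of $\partial_i\Pi^{0i}$ that are quadratic in first derivatives. The remaining terms are proportional to $\partial_iB_i=0$ or to the Laplacian of $A_0$, which we control.

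Adding the same field $\ell^nf$ to $A_0$ and to $b$ does not disturb the first two steps. It changes $\cE^0_n$ by $\Delta f$ times the invertible matrix of gauge couplings. By the lemma we can make $\cE^0_n=0$ with $f\in\cC_1$, and the Laplacian of the Cartan part of $f$ is again in $\cC_4$.

Finally, $s=O(\ell^{n+1})$ implies $\delta\cE=O(\ell^{n+1})$. Since $\cE=O(\ell^n)$, only the standard rules enter the $\ell^n$ coefficient of (\ref{ward}), and it reads $\cE_n^M\Gamma_M\xi=0$. Hence $\cE^M_n=v^M\cE^0_n=0$, and (\ref{ind}) holds with $n+1$ in place of $n$. By SU(2)$_R$ symmetry, the resulting solution is also invariant under the three rotated copies of $\xi$. We have proved:

\result{Result 5}{Consider any perturbative theory with SU(2)$_R$ symmetry. For every Bogomolny monopole with maximal symmetry breaking, every phase $\zeta$ and every Cartan element $y$, there is a static solution to all orders in $\ell$ that reduces to the corresponding dyon at $\ell=0$. It obeys the boundary conditions with $a=\zeta(y+ix)$, has the original magnetic charge, and preserves four supersymmetries. Its mass is given to all orders by $n_e\cdot a+n_m\cdot a_D=-\zeta M$.}

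For SU(2) this one complex equation determines both $n_e$ and $M$ from $a$, $\zeta$ and $n_m$. They are the same at all points of the multi-monopole moduli space. No supersymmetric correction, at any order, produces a static force between the monopoles.

\appendix

\section{Notation and Conventions}

The metric is mostly plus and $\varepsilon^{0123}=1$. We put $\tilde F^{\mu\nu}=\frac12\varepsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$, $F^\pm=\frac12(F\pm i\tilde F)$, $E^i=F^{0i}$ and $B^i=\tilde F^{0i}$. The covariant derivative is $D=\partial+A$. Gauge transformations are $\delta_\Lambda A_M=D_M\Lambda$, and $\delta_\Lambda\Phi=-\Lambda\Phi$ on matter. Covariant translations are $\nabla_vA_\mu=v^\nu F_{\nu\mu}$, and $\nabla_v=v^\mu D_\mu$ on matter. The index $M$ runs from 0 to 5, and nothing depends on $x^4$ or $x^5$. Our $\phi$ is $\sqrt2$ times the scalar of \cite{iow}, which explains the absence of $\sqrt2$ in (\ref{mass}).

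The spinors $\eps$ and $\lambda$ are symplectic Majorana-Weyl, with eight real components. As in \cite{iow}, a parameter that is left-handed in four dimensions turns the gauginos into $F^+$ and $D\bar\phi$. For complexified parameters $\zeta$ and $\bar\zeta$ are independent. Two left-handed parameters give $v^\mu=\bar\zeta=0$, and two of opposite chirality give $\zeta=\bar\zeta=0$.

We use the following standard spinor algebra. For a real commuting $\xi\neq0$,
\be
v^0(\xi)=\xi^T\xi,\qquad v^A(\xi)=\xi^T\alpha_A\xi\quad(A=1,\dots,5),
\ee
where the $\alpha_A$ are anticommuting real symmetric matrices that square to one. The vector $v$ is null, and $v^M\Gamma_M\xi=0$. If a real vector $w$ also obeys $w^M\Gamma_M\xi=0$, then $w^2=w\cdot v=0$, so $w$ is parallel to $v$.

The map $\xi\mapsto v$ has rank five, and its fibres are the SU(2)$_R$ orbits. The solutions of $\bar\xi\Gamma_Ms=0$ form the three-dimensional tangent space of the fibre. For static fields with $A_0=b$ we have $F_{MN}v^N=0$. Then $F_{MN}\Gamma^{MN}$ generates a Lorentz transformation that fixes $v$, so $s$ is tangent to the fibre. Of these transformations, the null rotations and one SU(2) factor of the transverse SO(4) fix $\xi$. The other factor acts transitively on the fibre. This gives (\ref{sJ}), up to the relative sign of $B$ and $Dh$. The sign is fixed by noting that the left-handed gaugino varies into $F^+$ and $D\phi$. Since $E_i=D_ib$, the combination that occurs is $E_i+iB_i-\bar\zeta D_i\phi=i(B_i-D_ih)$.

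\section{Identically Conserved Currents}

We regard currents as 3-forms. Lemma 1 is due to Wald \cite{wald}, and Lemma 2 is a version of the covariant Poincar\'e lemma \cite{bbh}. We include proofs, since we need them for non-polynomial coefficients and without Lorentz invariance.

\result{Lemma 1}{Let $\alpha$ be a local invariant $p$-form, $p<4$, that is linear in an arbitrary external covariant field $\eta$. If $d\alpha=0$ identically, then $\alpha=d\beta$ with $\beta$ of the same kind. The construction preserves the number of fermion fields.}

Write $\alpha$ in terms of symmetrized covariant derivatives of $\eta$. Let $\alpha(k)$ be the part of highest order $m$, with $D_\mu$ replaced by $k_\mu$. Closure gives $k\wedge\alpha(k)=0$. The anticommutator of $k\wedge$ with $\iota_\nu\,\partial/\partial k_\nu$ acts on $\alpha(k)$ as the positive number $m+4-p$. Hence $\alpha(k)=k\wedge\beta(k)$, with $\beta(k)$ of order $m-1$. Subtracting the corresponding $d\beta$ lowers the order, because commutators of covariant derivatives are of lower order. At $m=0$, or for $p=0$, the same identity gives $\alpha(k)=0$.

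\result{Lemma 2}{Let $C$ be a closed local invariant 3-form, with $U$ as in (i). Let $C_0$ be its value when the scalars equal $\varphi_*$ and the other matter fields vanish. Then $C$ differs from $d\cZ$, with $\cZ$ local and invariant, only by the terms of $C_0$ that are constant or linear in $F$ or $DF$.}

Let $\Phi_*$ be the stated values of the matter fields, and take $X\Phi=\Phi-\Phi_*$ on matter and $XA_\mu=0$. By Lemma 1, $XC=d\beta$, with $\beta$ linear in $X\Phi$. Evaluating on $\Phi_*+t(\Phi-\Phi_*)$ gives $t\,\partial_tC_t=d\beta_t$, and so $C-C_0=d\int_0^1\beta_t\,dt/t$.

The form $C_0$ is a polynomial in $F$ and its covariant derivatives. Give $F$ dimension two and $D$ dimension one. It suffices to show that a closed invariant polynomial $p$-form $\gamma$ of dimension $k>p$, with $p<4$, is the differential of an invariant form. Consider the variation $XA_\mu=x^\nu F_{\nu\mu}$, which is a dilatation up to a gauge transformation. It gives
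\be
X\gamma=d(x^\nu\iota_\nu\gamma)+(k-p)\gamma .
\ee
By Lemma 1, $X\gamma$ is also the differential of a form that is at most linear in $x$. Hence $(k-p)\gamma=d(x^\nu\gamma_\nu+\gamma')$, where $\gamma_\nu$ and $\gamma'$ are invariant $(p-1)$-forms with no explicit $x$ dependence, and $\gamma_\nu$ has dimension $k$. Separating the powers of $x$, we find
\be
d\gamma_\nu=0,\qquad (k-p)\gamma=dx^\nu\wedge\gamma_\nu+d\gamma' .
\ee
For $p=0$ this says that $\gamma=0$. For $p>0$ the $\gamma_\nu$ are exact by induction on $p$, and so $\gamma$ is exact.

\section{Inversion of $\Delta$}

\result{Lemma 3}{Let $(p,q)=(5/2,1/2)$ or $(4,1)$. On the background of Section 5.2, for every $g\in\cC_p$ there is an $f\in\cC_q$ with $\Delta f=g$. The Cartan part of $\nabla^2f-g$ is rapid.}

The operator $-\Delta$ is positive, so the Dirichlet problem can be solved on every ball. Since $\langle f,[h,[h,f]]\rangle\leq0$, Kato's inequality gives $-\nabla^2|f|\leq|g|$. By the maximum principle,
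\be
|f|\leq(-\nabla^2)^{-1}|g|=O(r^{-q}),
\ee
uniformly in the radius of the ball. Interior elliptic estimates on unit balls give a subsequence that converges to a smooth solution on ${\bf R}^3$. They also show that all its covariant derivatives are $O(r^{-q})$.

At large $r$, the operator $\Delta$ mixes the Cartan and non-Cartan parts only through rapid coefficients. Because $x$ is regular, $-[h,[h,\cdot\,]]\geq\mu^2>0$ on the non-Cartan part $f_\perp$. Kato's inequality now bounds $(-\nabla^2+\mu^2)|f_\perp|$ from above by a rapid function. Comparison with multiples of $r^{-k}$, for each $k$, shows that $f_\perp$ decreases faster than any power, and interior estimates give the same for its derivatives.

The Cartan part therefore obeys $\nabla^2f=g$ up to rapid terms. Interior estimates on balls of radius $r/2$ then give $\partial^kf=O(r^{-q-k})$.

\end{document}
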